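\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B^n}
\newcommand{\Ha}{\mathbb H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Zero step for uniformly quasiregular maps]{Zero-step problem for uniformly quasiregular self-maps of the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher has asked whether a non-injective uniformly quasiregular self-map of the unit ball of $\R^n$, $n\ge3$, can have zero step. We show that it can, and that it may even be surjective, but that it is never proper. Thus the finite Blaschke products of zero hyperbolic step have no counterpart in space.
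\end{abstract}

\maketitle

\section{Introduction}

A non-constant self-map $f$ of the unit ball $\B\subset\R^n$ is \textsl{uniformly quasiregular} if all its iterates $f^k$ are $K$-quasiregular with the same constant~$K$. Recall that a continuous map $g\in W^{1,n}_{\rm loc}$ is \textsl{$K$-quasiregular} if
\[
K^{-1}\max_{|v|=1}|Dg(x)v|^n\le \det Dg(x)\le K\min_{|v|=1}|Dg(x)v|^n
\]
almost everywhere. We use the same word for maps with values in $\R^n\cup\{\infty\}$. The general theory can be found in the monographs \cite{Rickman} and~\cite{Vuorinen}.

Uniformly quasiregular maps are a natural setting for the iteration theory of Fatou and Julia in higher real dimensions. The first non-injective examples on spheres of dimension $n\ge3$ were obtained by Iwaniec and Martin~\cite{IM} with their method of conformal traps. The dynamics near a fixed point was studied by Hinkkanen, Martin and Mayer~\cite{HMM}. Recently, Fletcher~\cite{Fletcher} extended the Schwarz\,--\,Pick and Denjoy\,--\,Wolff theorems to this class.

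Let $\rho$ denote the hyperbolic distance. We call $\tau\in\partial\B$ the \textsl{Denjoy\,--\,Wolff point} of $f$ if $f^k\to\tau$ locally uniformly in~$\B$. A map with a Denjoy\,--\,Wolff point has \textsl{zero step} if
\[
\lim_{k\to\infty}\rho\bigl(f^k(x),f^{k+1}(x)\bigr)=0\quad\text{for every }x\in\B,
\]
and \textsl{positive step} if the lower limit is positive for every~$x$. Any distance uniformly equivalent to $\rho$ gives the same notions.

For holomorphic self-maps of the disc, this distinction goes back to Pommerenke~\cite{Pommerenke} and to Baker and Pommerenke~\cite{BP}. Both types occur among proper maps, that is, among finite Blaschke products. The standard example of zero step is Boole's map $z\mapsto z-1/z$ of the upper half-plane. Its orbits approach the Denjoy\,--\,Wolff point orthogonally to the boundary, and its Julia set is the whole extended real line. Such maps are central in the ergodic theory of inner functions; see \cite{Aaronson} and~\cite{DM}.

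Much less is known in space, and the following question is raised in \cite[Section~10]{Fletcher}.\\[1ex]
\textbf{The Zero-Step Problem}:\\
\textit{Is there a non-injective uniformly quasiregular self-map of $\B$, $n\ge3$, of zero step?}\vskip1ex

As far as we know, the available information is as follows:
\begin{itemize}
\item injective maps of zero step exist, the simplest being a translation of a half-space away from its boundary;
\item the examples of \cite[Theorem~1.5]{Fletcher} all have positive step. As pointed out in \cite[Section~10]{Fletcher}, this is unavoidable for the conformal traps considered there, because the orbits end up following a M\"obius map with constant hyperbolic step.
\end{itemize}

We show that the answer is affirmative.

\begin{theorem}\label{TH_example}
For every $n\ge3$ there is a non-injective uniformly quasiregular map of $\B$ onto itself which has zero step. It can be chosen to be a local homeomorphism, or to have branch points of any prescribed local index.
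\end{theorem}

The construction is elementary, but the resulting map is not proper. It is proper maps that correspond to finite Blaschke products, and for them the answer turns out to be the opposite. The obstruction is local. We say that $f$ is \textsl{reflectable} at $\zeta\in\partial\B$ if it has a quasiregular extension $F$ to a neighbourhood of $\zeta$ that commutes with the reflection in $\partial\B$.

\begin{theorem}\label{TH_rigid}
Let $n\ge3$, and let $f$ be a uniformly quasiregular self-map of $\B$ with Denjoy\,--\,Wolff point~$\tau$. Suppose that $f$ is reflectable at~$\tau$, with extension~$F$. Then:
\begin{enumerate}
\item[(a)] $\inf_{k\ne l}\rho(f^k(x),f^l(x))>0$ for every $x\in\B$; in particular, $f$ has positive step;
\item[(b)] every neighbourhood of $\tau$ contains a non-empty open subset of $\partial\B$ on which all the iterates of $F$ are defined and converge to~$\tau$;
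\item[(c)] either $F^k\to\tau$ in a full neighbourhood of~$\tau$, or every orbit of $f$ tends to $\tau$ tangentially.
\end{enumerate}
\end{theorem}

Boole's map shows that all three conclusions are false for $n=2$.

Every proper quasiregular self-map of $\B$ extends by reflection to a quasiregular self-map of $\R^n\cup\{\infty\}$ with the same distortion; see \cite{MR} and \cite[Section~VII.3]{Rickman}. If the map is uniformly quasiregular, then so is the extension. Its \textsl{Julia set}, where the iterates fail to form a normal family, lies in $\partial\B$.

\begin{corollary}\label{CR_proper}
Let $n\ge3$, let $f$ be a proper uniformly quasiregular self-map of $\B$, and let $F$ be its extension by reflection, with Julia set~$J$.
\begin{enumerate}
\item[(a)] If $f$ has a Denjoy\,--\,Wolff point $\tau$, then $f$ has positive step, $J$ is nowhere dense in $\partial\B$, and $F^k\to\tau$ on the complement of~$J$.
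\item[(b)] If $f$ is not injective, then no non-degenerate continuum of fixed points of $F$ meets $\partial\B$. In particular, no such continuum meets~$J$.
\end{enumerate}
\end{corollary}

Part (b) concerns a question of Martin, also recorded in \cite[Section~10]{Fletcher}: can a continuum of fixed points of a uniformly quasiregular map meet the Julia set? We answer it only for maps obtained by reflection.

The proof of Theorem~\ref{TH_rigid} rests on a geometric consequence of the Schwarz lemma. If an iterate maps a domain in the boundary sphere homeomorphically onto a round disc, without branching, then this domain contains a disc comparable in size to its diameter.

\section{Proofs of the main results}

In the plane, it is common to produce examples by prescribing a domain on which the map is a translation; see, \textit{e.g.},~\cite{CDG}. We combine this with the principle of \cite{IM} that each orbit should visit the region of non-conformality a bounded number of times.

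\begin{proof}[Proof of Theorem~\ref{TH_example}]
Fix an integer $d\ge1$. In the plane with coordinates $(s,t)$, put
\[
\Omega_0:=\R^2\setminus\bigl((-\infty,0]\times\{0\}\bigr),\qquad Q:=(-1,0)\times(0,1).
\]
We first pull the square $Q$ across the slit. With $a(s):=\min\{s+1,-s\}$, the map
\[
\lambda(s,t):=\bigl(s,\;t-a(s)(1-t)\bigr)
\]
is a sense-preserving bi-Lipschitz homeomorphism of $Q$ onto
\[
Q':=\{(s,t): -1<s<0,\ -a(s)<t<1\}.
\]
It extends as the identity to the upper side and the vertical sides of~$Q$. The segment $\Sigma:=[-\frac34,-\frac14]\times\{-\frac14\}$ cuts off from $Q'$ the triangle $\Delta:=Q'\cap\{t<-\frac14\}$, which contains $c:=(-\frac12,-\frac38)$.

In polar coordinates centred at $c$, define
\[
w(r,\theta):=
\begin{cases}
(r,\theta),&0\le\theta\le\pi,\\
\bigl(r,\pi+(2d-1)(\theta-\pi)\bigr),&\pi\le\theta\le2\pi.
\end{cases}
\]
This map is the identity near $\Sigma$, has local index $d$ at $c$, and is locally injective elsewhere. Since $\Delta$ lies in the open disc of radius $1/2$ about $c$, we have $w(\Delta)\subset\{s>-1\}$. The open set $\{s>-1\}\setminus\Sigma$ is connected. Hence there is a smooth diffeomorphism $\beta$ of $\R^2$, equal to the identity outside a compact subset of this set, with $\beta(c)=(0,0)$. Define $\varphi:\Omega_0\to\R^2$ by
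\[
\varphi:=
\begin{cases}
\mathrm{id}&\text{on }\Omega_0\setminus Q,\\
\lambda&\text{on }Q\setminus\lambda^{-1}(\Delta),\\
\beta\circ w\circ\lambda&\text{on }\lambda^{-1}(\Delta).
\end{cases}
\]
Then $\varphi$ is locally Lipschitz. For some $L\ge1$, its derivative has positive determinant and singular values in $[1/L,L]$ almost everywhere. Moreover,
\begin{equation}\label{EQ_Q}
Q\cup\bigl((-1,0]\times\{0\}\bigr)\subset\varphi(Q)\subset\{s>-1\}.
\end{equation}
Consequently, $\varphi(\Omega_0)+(1,0)=\Omega_0$. The point $(-\frac12,-\frac18)$ is fixed by $\varphi$ and also has a preimage in $Q$, so $\varphi$ is not injective.

On $\Omega:=\Omega_0\times\R^{n-2}$, consider
\[
g(s,t,u):=\bigl(\varphi(s,t)+(1,0),\,u\bigr).
\]
This is a non-injective map of $\Omega$ onto itself, and it is $K_0$-quasiregular for some~$K_0$. It has local index $d$ along $\{\lambda^{-1}(c)\}\times\R^{n-2}$ and is locally injective elsewhere.

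Near every point outside $E:=\overline Q\times\R^{n-2}$, the map $g$ is the translation by~$e_1$. If $x\in E\cap\Omega$, then \eqref{EQ_Q} shows that $g(x)\in\{s\ge0\}$, and so $g^k(x)\in\{s\ge k-1\}$ for all $k\ge1$. Thus an orbit meets $E$ at most twice. It follows that every $g^k$ is $K_0^2$-quasiregular. It also follows that for each $x\in\Omega$ there is $v\in\R^n$ with $g^k(x)=v+ke_1$ for all large~$k$.

Now use polar coordinates centred at the origin of the $(s,t)$-plane. The map $\Theta(r,\theta,u):=(r,\theta/2,u)$, $|\theta|<\pi$, is a locally $1$-Lipschitz quasiconformal homeomorphism of $\Omega$ onto the half-space $\{s>0\}$. Therefore $f:=\Theta\circ g\circ\Theta^{-1}$ is a uniformly quasiregular map of this half-space onto itself. Along any orbit of $f$, the coordinate $s$ tends to $+\infty$, while consecutive points are eventually at Euclidean distance at most~$1$. So the orbit tends to $\infty$ and its hyperbolic step tends to~$0$. The convergence is locally uniform by normality (see (Q2) below). A M\"obius conjugation transfers $f$ to $\B$.
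\end{proof}

\begin{remark}
In the half-space, this map is reflectable at every finite boundary point outside the slab $\{s=0,\ |t|\le1\}$. The slab has density zero in the boundary at the Denjoy\,--\,Wolff point $\infty$. Hence the hypothesis of Theorem~\ref{TH_rigid} cannot be weakened to reflectability off a set of density zero at~$\tau$.
\end{remark}

For the remaining proofs we work in the half-space $\Ha:=\{x\in\R^n:\hgt x>0\}$, where $\hgt x$ is the last coordinate of $x$, with the hyperbolic metric $|dx|/\hgt x$. Let $P:=\{\hgt x=0\}$, and let $\sigma$ be the reflection in~$P$. We write $B(r)$ for the open ball of radius $r$ about the origin, and put $D(r):=B(r)\cap P$. A \textsl{disc} is any open ball of $P$. If $A\subset P$ is non-empty and relatively open, then
\[
A^*:=\Ha\cup A\cup\sigma(\Ha)
\]
is a domain in $\R^n$.

We need the following classical results.

\begin{enumerate}
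\item[(Q1)] A non-constant $K$-quasiregular map $g$ of a domain is open and discrete. The set where it is locally injective is open, dense and connected. The local index $i(x,g)$ equals $1$ exactly on this set and is multiplicative under composition. Moreover, $|g(y)-g(x)|=O(|y-x|^\mu)$ as $y\to x$, where $\mu=(i(x,g)/K)^{1/(n-1)}$. See \cite[Sections I.4 and III.4]{Rickman}.

\item[(Q2)] The $K$-quasiregular maps of a domain that omit a fixed non-degenerate continuum form a normal family in the chordal metric. Every limit is constant or $K$-quasiregular. See \cite[Sections III.2 and VI.8]{Rickman}.

\item[(Q3)] The $K$-quasiregular maps $g:\Ha\to\Ha$ are uniformly equicontinuous with respect to $\rho$, and satisfy
\[
\rho(g(x),g(y))\le K\bigl(\rho(x,y)+\log4\bigr).
\]
See \cite[Theorem 11.2]{Vuorinen}.

\item[(Q4)] Let $m\ge2$, and let $h:U\to U'$ be a $K$-quasiconformal homeomorphism between proper subdomains of $\R^m$. There are $\delta\in(0,1)$ and an increasing homeomorphism $\eta$ of $[0,\infty)$, with $\eta(1)\ge1$, both depending only on $m$ and $K$, with the following properties. If $|y-x|\le\delta\dist(x,\partial U)$, then
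\begin{equation}\label{EQ_dist}
|h(y)-h(x)|\le\tfrac12\dist(h(x),\partial U').
\end{equation}
If $x,y,z$, with $z\ne x$, lie in a ball whose concentric double is contained in $U$, then
\begin{equation}\label{EQ_qs}
\frac{|h(y)-h(x)|}{|h(z)-h(x)|}\le\eta\left(\frac{|y-x|}{|z-x|}\right).
\end{equation}
Furthermore, the $K$-quasiconformal embeddings of $U$ into $\R^m$ that take two given distinct values at two given points form a normal family, all of whose limits are embeddings. See \cite[Sections 18--21]{Vaisala} and \cite[Theorem 11.14]{Heinonen}.

\item[(Q5)] Let $n\ge3$. If a $K$-quasiconformal homeomorphism between open subsets of $\R^n$ commutes with $\sigma$, then its restriction to $P$ is $K'$-quasiconformal, where $K'=K'(n,K)$. Indeed, restriction does not increase the linear dilatation, and the metric definition of quasiconformality \cite[Sections 22 and 34]{Vaisala} applies in dimension $n-1\ge2$.
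\end{enumerate}

The assumption $n\ge3$ is used only to apply (Q4) inside $P$, by way of (Q5). We choose $\eta$ and $\delta$ that serve both for $(n,K)$ and for $(n-1,K')$.

Let $f:\Ha\to\Ha$ have $K$-quasiregular iterates, and suppose that $f$ is reflectable at $0$, with $F(0)=0$. By symmetry, we regard $F$ as defined on $D(R_0)^*$ for some $R_0>0$. It maps each of the two open half-spaces into itself, and $D(R_0)$ into~$P$. Each iterate $F^k$ is quasiregular on the open set where it is defined. It is in fact $K$-quasiregular there, because $P$ has measure zero.

If $F$ is injective on a ball $V=B(R)$, we write $G:=(F|_V)^{-1}$. This map is defined on $F(V)$ and commutes with $\sigma$, and its iterates are $K$-quasiconformal wherever they are defined. We call $0$ \textsl{repelling} if $F$ is injective near $0$ and, on some neighbourhood of $0$, all the maps $G^k$ are defined and tend uniformly to~$0$.

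Both Theorem~\ref{TH_rigid} and Corollary~\ref{CR_proper} come from the next alternative. We postpone its proof.
\vskip1ex
\noindent{\bf Claim 1:} \textit{Let $n\ge3$, and let $f$ and $F$ be as above. Either $0$ is repelling, or for every neighbourhood $V$ of $0$ there is a disc $A$ on which all the iterates of $F$ are defined and such that $F^k(A)\subset V$ for all $k\ge0$.}
\vskip1ex

It is convenient to dispose of branching at once. If $i(0,F)\ge2$, choose $p$ with $2^p>K$. By (Q1) applied to $F^p$,
\begin{equation}\label{EQ_super}
|F^p(x)|\le|x|/2\quad\text{for all $x$ near $0$};
\end{equation}
compare \cite{HMM}. In this case $F^k\to0$ uniformly near $0$, and the whole orbit of a sufficiently small ball about $0$ stays in any prescribed neighbourhood of~$0$.

\begin{proof}[Proof of Theorem~\ref{TH_rigid}]
We pass to $\Ha$, with $\tau=0$. Fix $z_0\in\Ha$ and put $z_k:=f^k(z_0)$. Since $z_k\to0$, these points are pairwise distinct and $F(0)=0$. For each fixed $k$ we have $\inf_{l>k}\rho(z_k,z_l)>0$. So in (a) it suffices to treat large $k$ and $l>k$.

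Suppose first that $i(0,F)\ge2$. Then (b) and (c) follow from \eqref{EQ_super}. By (Q3), there is $\varepsilon>0$ such that $\rho(x,y)<\varepsilon$ implies $\rho(f^j(x),f^j(y))<(\log2)/p$ for all $j\ge0$. If $\rho(z_k,z_{k+q})<\varepsilon$ for some $q\ge1$, the triangle inequality gives $\rho(z_k,z_{k+pq})<\log2$. For large $k$ this contradicts \eqref{EQ_super}, because $\rho(x,y)\ge\log(|x|/|y|)$. This proves (a) in the branched case.

From now on $F$ is injective on a ball $V$ about $0$, which may be taken arbitrarily small. We note that
\begin{equation}\label{EQ_noback}
\text{there is no ball about $0$ on which all the maps $G^k$ are defined.}
\end{equation}
Indeed, these maps would fix $0$ and take values in $V$, so they would be equicontinuous by (Q2). Choose $j$ such that $z_k\in V$ for all $k\ge j$. Then $G^k(z_{j+k})=z_j\ne0$, although $z_{j+k}\to0$. This contradicts equicontinuity at~$0$.

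\smallskip
\noindent\textit{Proof of} (b). By \eqref{EQ_noback}, the origin is not repelling. Claim~1 therefore gives a disc $A$ whose orbit stays in $V$. All the iterates of $F$ are defined on $A^*$, where they omit $P\setminus V$. By (Q2) they form a normal family there. Every limit vanishes on $\Ha$, and so vanishes identically by (Q1). Hence
\begin{equation}\label{EQ_conv}
F^k\to0\quad\text{locally uniformly in }A^*.
\end{equation}

\smallskip
\noindent\textit{Proof of} (a). Take a domain $W_0$ with compact closure in $A^*$ that contains $z_0$ and $\sigma(z_0)$. By \eqref{EQ_conv}, there is $j$ such that $F^k(W_0)\subset V$ for all $k\ge j$. Every iterate of $F$ is then injective on the domain $W:=F^j(W_0)$, which contains $z_j$ and $\sigma(z_j)$.

Let $U\subset W$ be a ball about $z_j$ that contains no $z_l$ with $l>j$. Since $F$ is injective on $V$,
\begin{equation}\label{EQ_miss}
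z_l\notin F^k(U)\quad\text{whenever }l>j+k.
\end{equation}
Let $S_k$ be the composition of a translation along $P$ and a dilation that takes $z_{j+k}$ to $e_n$. The $K$-quasiconformal embeddings $h_k:=S_k\circ F^k$ of $W$ satisfy
\[
h_k(z_j)=e_n,\qquad h_k(\sigma(z_j))=-e_n.
\]
By the last part of (Q4), all the sets $h_k(U)$ contain one fixed neighbourhood of $e_n$. As $S_k$ is a hyperbolic isometry, \eqref{EQ_miss} gives a positive lower bound for $\rho(z_{j+k},z_l)$, independent of $k\ge0$ and $l>j+k$.

\smallskip
\noindent\textit{Proof of} (c). Suppose that $(z_k)$ does not converge tangentially. Then there is $\kappa>0$ with $|z_k|\le2\kappa\hgt z_k$ for infinitely many $k$. Put
\[
\Gamma:=\{x\in\Ha:|x|\le2\eta(\kappa)\hgt x\},\qquad\Lambda:=2\eta(1).
\]
The set $\{x\in\Gamma:\Lambda^{-1}\le|x|\le\Lambda\}$ is compact in $\Ha$, and dilations are isometries. So, by (a), there is $N$ such that each of the sets
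\[
\{x\in\Gamma: r/\Lambda\le|x|\le\Lambda r\},\qquad r>0,
\]
contains at most $N$ points of the orbit.

Choose $s>0$ such that $F^i(B(2s))\subset V$ for $0\le i\le N$. Then choose an orbit point $z\in B(s)$ with $|z|\le2\kappa\hgt z$, that is, with $|z|\le\kappa|z-\sigma(z)|$. Applying \eqref{EQ_qs} to $F^i$ and the points $z,0,\sigma(z)$, we find that $F^i(z)\in\Gamma$ for $0\le i\le N$. Hence, for some $i\in\{1,\dots,N\}$,
\[
|F^i(z)|>\Lambda|z|\qquad\text{or}\qquad|F^i(z)|<|z|/\Lambda.
\]
Put $B:=B(|z|)$. In the first case, \eqref{EQ_qs} gives $|F^i(x)|>2|z|$ for $x\in\partial B$, and so $F^i(B)\supset B$. Then $G^i$ is defined on $B$ and maps $B$ into itself, contrary to \eqref{EQ_noback}.

In the second case, \eqref{EQ_qs} gives $F^i(B)\subset B$. All the iterates of $F$ then map $B$ into $V$, and so they form a normal family on $B$. Their limits vanish on $B\cap\Ha$, and hence on $B$. Thus $F^k\to0$ in $B$.
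\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR_proper}]
(a) The step is positive by Theorem~\ref{TH_rigid}. By \eqref{EQ_conv}, the complement of $J$ contains a non-empty open subset $A$ of $\partial\B$. This complement is therefore connected, and (Q1) shows that $F^k\to\tau$ on it.

Suppose that $J$ contains a non-empty open subset $A'$ of $\partial\B$. Since $F(J)\subset J$, the iterates of $F$ omit $A$ on the union of $A'$ and the complement of $\partial\B$. By (Q2) they are normal there, which is absurd.

\smallskip
(b) We first show that a fixed point of $F$ on $\partial\B$ which is not repelling must be the Denjoy\,--\,Wolff point of $f$. Pass to $\Ha$, with the fixed point at $0$. By normality, it is enough to prove that every limit $h=\lim_j f^{k_j}$ in $\Ha$, where $k_1<k_2<\cdots$, vanishes identically.

Suppose that $h$ is not constant. Then $h$ is open, so $h(\Ha)\subset\Ha$. Let $\psi$ be a subsequential limit of the maps $f^{k_{j+1}-k_j}$. We have $\psi\circ h=h$, so $\psi$ is the identity on the open set $h(\Ha)$. In particular $\psi$ is not constant, whence $\psi(\Ha)\subset\Ha$ and $h\circ\psi=h$.

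Let $X$ be the set where $h$ is locally injective. The fixed points of $\psi$ in $X$ form a non-empty, relatively closed set, which is also open because $h\circ\psi=h$. By (Q1), $X$ is connected and dense, so $\psi$ is the identity. This forces $f$ to be injective, a contradiction.

Thus $h$ is constant. Given a small ball $V$ about $0$, take the disc $A$ provided by Claim~1. By (Q1) and (Q2), a subsequence of $(F^{k_j})$ tends to the same constant on all of $A^*$. This constant therefore lies in $\overline V$. As $V$ is arbitrary, $h\equiv0$.

Now let $C$ be a non-degenerate continuum of fixed points of $F$, and let $\zeta\in C\cap\partial\B$. A repelling point is isolated among the fixed points, so $\zeta$ is the Denjoy\,--\,Wolff point. Then $F$ has no fixed points off $\partial\B$, and so $C\subset\partial\B$. The same reasoning shows that every point of $C$ is the Denjoy\,--\,Wolff point, which is impossible.
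\end{proof}

It remains to establish Claim~1. We deduce it from the geometric statement mentioned in the Introduction.
\vskip1ex
\noindent{\bf Claim 2:} \textit{Let $n\ge3$, and let $\Omega$ be a bounded domain in $P$. Let $g:\Omega^*\to\R^n$ be a $K$-quasiregular map that commutes with $\sigma$ and satisfies $g(\Ha)\subset\Ha$. Suppose that $g|_\Omega$ is a $K'$-quasiconformal homeomorphism of $\Omega$ onto a disc $D$. Then $\Omega$ contains a disc of radius $c_0\diam\Omega$, where $c_0>0$ depends only on $n$, $K$ and $K'$.}
\vskip2ex

\noindent\textbf{Proof of Claim 1}. Suppose that the second alternative fails for some $V$. It then fails for every smaller neighbourhood. By \eqref{EQ_super}, $F$ is injective near $0$, so we may assume that $V$ is a ball about $0$ on which $F$ is injective. Fix $R'>0$ with $V':=B(R')\subset V\cap F(V)$.

We first show that, for some $r>0$,
\begin{equation}\label{EQ_back}
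\text{every $G^k$ is defined on $D(r)$ and maps it into $V'$.}
\end{equation}
Otherwise, for each $r\in(0,R')$ there is a least $k=k(r)\ge1$ such that $G^k(D(r))\not\subset V'$. By continuity, $k(r)\to\infty$ as $r\to0$. The domain $\Omega_r:=G^k(D(r))\subset P\cap V$ contains $0$ and a point outside $V'$, so $\diam\Omega_r\ge R'$. Moreover,
\[
F^i(\Omega_r)=G^{k-i}(D(r))\subset V\qquad\text{for }0\le i\le k.
\]
In view of (Q5), Claim~2 applies to $g=F^k$ on $\Omega_r^*$. Hence $\Omega_r$ contains a disc of radius $c_0R'$. Choose $r_j\to0$ such that the centres of these discs converge. A fixed disc $A$ of radius $c_0R'/2$ then lies in $\Omega_{r_j}$ for all large $j$. Since $k(r_j)\to\infty$, the whole orbit of $A$ stays in $V$. This contradiction proves \eqref{EQ_back}.

By (Q5), the maps $G^k$ satisfy \eqref{EQ_qs} on $D(r/2)$. Fix $y\in P$ with $|y|=r/4$, and put $y_k:=G^k(y)\ne0$. For $x\in P$ with $|x|=r/4$ we have $|G^k(x)|\ge|y_k|/\eta(1)$. Therefore
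\[
G^k(D(r/4))\supset D\bigl(|y_k|/\eta(1)\bigr).
\]
If $\inf_k|y_k|$ were positive, one disc would lie in all the sets $G^k(D(r/4))$, and its forward orbit would stay in $V$. So $\inf_k|y_k|=0$, and we can choose $p\ge1$ with $|y_p|<|y|$ and $\eta(|y_p|/|y|)\le1/(2\eta(1))$. Applying \eqref{EQ_qs} to $G^k$ and the points $0,y_p,y$, we get
\begin{equation}\label{EQ_geom}
|y_{k+p}|\le\frac{|y_k|}{2\eta(1)}\qquad\text{for all }k\ge0.
\end{equation}
In particular, $y_k\to0$.

We now pass from $P$ to $\R^n$. The map $G^p$ is defined and $K$-quasiconformal on some ball $B(2s)$. Choose $l$ with $|y_l|<s$, and put $B:=B(|y_l|)$. By \eqref{EQ_qs} and \eqref{EQ_geom},
\[
|G^p(x)|\le\eta(1)|y_{l+p}|\le|y_l|/2\qquad\text{for }x\in B.
\]
So $G^p(B)\subset B$, and every $G^k$ is defined on $B$. Finally, choose $l'$ with $|y_{l'}|<|y_l|/2$. For $|x|\le|y_{l'}|$, one more use of \eqref{EQ_qs} gives $|G^k(x)|\le\eta(1)|y_{k+l'}|$, which tends to $0$. Hence the origin is repelling.\hfill$\Box$

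\vskip2ex
\noindent\textbf{Proof of Claim 2}. Boundaries of subsets of $P$ are taken in $P$. Let $h:=(g|_\Omega)^{-1}:D\to\Omega$. For $a\in\Omega$ and $y\in D$, put
\[
\widehat a:=a+\dist(a,\partial\Omega)\,e_n,\qquad \widetilde y:=y+\dist(y,\partial D)\,e_n.
\]
We begin by showing that there is $C_1=C_1(n,K,K')$ such that
\begin{equation}\label{EQ_lift}
\rho\bigl(g(\widehat a),\widetilde{y}\,\bigr)\le C_1\qquad\text{whenever }a\in\Omega\text{ and }y=g(a).
\end{equation}
After composing $g$ on both sides with similarities that preserve $\Ha$, we may assume that $a=y=0$, that $\widehat a=\widetilde y=e_n$, and that $e_1\in\partial D$. Then $g$ is defined on $D(1)^*$. Since $D$ is convex, $g$ omits the ray $\{te_1:t\ge1\}$.

If \eqref{EQ_lift} failed, there would be a sequence $(g_j)$ of such normalized maps with $\rho(g_j(e_n),e_n)\to\infty$. By (Q2), we may assume that $g_j\to g_\infty$ locally uniformly in $D(1)^*$. We have $g_j(0)=0$. By \eqref{EQ_dist}, applied to the corresponding inverse map on $P$, each $g_j$ takes the value $\delta e_1$ somewhere in $\overline{D(1/2)}$. So $g_\infty$ is not constant. It is therefore open, and since it maps $\Ha$ into the closure of $\Ha$, we conclude that $g_\infty(e_n)\in\Ha$. This contradicts the choice of $(g_j)$ and proves \eqref{EQ_lift}.

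The rest of the argument follows the pattern of the Gehring\,--\,Osgood characterization of uniform domains~\cite{GO}. We renormalize so that $D=D(1)$. Fix a unit vector $e\in P$, let $\theta:=1-\delta$, and for $i\ge0$ set
\[
y_i:=(1-\theta^i)e,\qquad a_i:=h(y_i),\qquad d_i:=\dist(a_i,\partial\Omega).
\]
Since $|y_{i+1}-y_i|=\delta\dist(y_i,\partial D)$, inequality \eqref{EQ_dist} gives
\begin{equation}\label{EQ_chain}
|h(y)-a_i|\le d_i/2\qquad\text{for }y\in[y_i,y_{i+1}].
\end{equation}
The points $a_i$ leave every compact subset of the bounded domain $\Omega$. So $d_i\to0$, and $M:=\max_i d_i$ is attained at some index $j$.

Fix $i$ and write $l:=|i-j|$. By \eqref{EQ_chain}, $|a_i-a_j|\le lM/2$. Two points at height $M$ and at Euclidean distance $b$ have hyperbolic distance at most $2\log(1+b/M)$. Passing through $a_i+Me_n$, we obtain
\[
\rho(\widehat a_i,\widehat a_j)\le\log\frac M{d_i}+2\log(1+l).
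\]
On the other hand, $\widetilde y_i$ and $\widetilde y_j$ have heights $\theta^i$ and $\theta^j$. By \eqref{EQ_lift} and (Q3),
\[
l\log\frac1\theta\le\rho(\widetilde y_i,\widetilde y_j)\le2C_1+K\Bigl(\log\frac M{d_i}+2\log(1+l)+\log4\Bigr).
\]
This can be rewritten as
\[
d_i\le4e^{2C_1/K}(1+l)^2\,\theta^{l/K}M.
\]
Each value of $l$ occurs for at most two indices $i$. Hence $\sum_i d_i\le C_2M$, where $C_2$ depends only on $n$, $K$ and $K'$.

Let $M_0$ be the largest radius of a disc contained in $\Omega$, so that $M\le M_0$. By \eqref{EQ_chain}, the image under $h$ of the radius $[0,e)$ stays within distance $C_2M_0/2$ of $h(0)$. Since $e$ is arbitrary, $\diam\Omega\le C_2M_0$. The claim follows with $c_0:=1/C_2$.\hfill$\Box$

\end{document}
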